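\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dt}{\mathcal{D}_t}
\newcommand{\Dtp}{\widehat{\mathcal{D}}_t}
\newcommand{\Cpt}{\widehat{C}_{\det}(t;\ell,m)}
\newcommand{\wH}{\mathrm{w_H}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Hyperplane Sections of Determinantal Varieties, \\ One Row at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beelen and Ghorpade on the minimum
distance of determinantal codes, or equivalently, on the largest number of
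$\Fq$-rational points on a hyperplane section of a determinantal variety. The
proof compares two hyperplanes directly, with all rows but one held fixed, and
needs no recurrence, induction or weight formula. The same observation
identifies the extremal hyperplanes and yields the full weight distribution.
\end{abstract}

\section{Introduction}

The $\ell\times m$ matrices of rank at most $t$ form a projective variety,
defined over every finite field $\Fq$. It is natural to ask how many of its
rational points a hyperplane can contain, and which hyperplanes contain the
most. In the language of coding theory, one is asking for the minimum distance
and the minimum weight codewords of a \emph{determinantal code}. These codes
were introduced by Beelen, Ghorpade and Hasan \cite{BGH}, who treated the case
$t=1$. Beelen and Ghorpade \cite[Thm.~3.5]{BG} then found the minimum distance
for every $t$. Our purpose is to give a simpler proof of their theorem. For the
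skew-symmetric and symmetric versions of the problem, see \cite{BS} and
\cite{BJS}.

The weights of these codes are governed by the number of matrices with a given
rank and a given partial trace. This number has been computed several times, in
various forms: by Hodges \cite{H}, Delsarte \cite{D}, Ravagnani \cite{R}, Beelen
and Ghorpade \cite{BG}, and Balasubramanian, Kaipa and Khurana \cite{BKK}. An
account of the history is given by Gorodetsky \cite{G}. The answers are
alternating sums, from which the smallest weight is hard to read off. The proof
in \cite{BG} therefore goes through a recurrence for matrices of rank
\emph{exactly} $t$. One deletes a row, distinguishes four cases, adds up six
contributions, and finally sums over the rank, whereupon the recurrence
telescopes. The short derivation of the count in \cite[\S4.1]{BKK} uses the same
four cases. These two arguments are the closest to ours that we know.

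From \cite{BG} we borrow the idea of deleting a row, the use of the
equidistribution of a coordinate on a row space, and the computation of one
particular weight by elimination. What we add is the following. If the matrices
of rank \emph{at most} $t$ are kept together, then the admissible values of the
deleted row, when there are any, always form a vector space. The required
inequality between weights then holds on each of these spaces separately, and
there is no need to count either side.

Notation is fixed in the next section. The theorem is proved in
Section~\ref{sec:min}, using only linear algebra. Section~\ref{sec:wts}, which
is not needed for the theorem, recovers the remaining weights.

\section{Preliminaries}\label{sec:prelim}

Let $q$ be a prime power and let $1\le t\le\ell\le m$ be integers. We follow the
notation of \cite{BG}. Thus $\Dt(\ell,m)$ is the set of $\ell\times m$ matrices
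over $\Fq$ of rank at most $t$, and $\Dtp(\ell,m)$ is the corresponding subset
of $\PP^{\ell m-1}(\Fq)$. We write $\mu_s(\ell,m)$ for the number of
$\ell\times m$ matrices of rank $s$, and $\nu_t(\ell,m)$ for $|\Dt(\ell,m)|$.
Classically,
\[
\mu_s(\ell,m)=\prod_{i=0}^{s-1}\frac{(q^\ell-q^i)(q^m-q^i)}{q^s-q^i}
\qquad\text{and}\qquad
\nu_t(\ell,m)=\sum_{s=0}^{t}\mu_s(\ell,m).
\]
The symbols $\Dt$ and $\nu_t$ keep their meaning for other values of the
parameters. By convention, there is exactly one matrix of each format with no
rows or no columns, and its rank is $0$.

Choose representatives $M_1,\dots,M_{\hat n}$ of the
$\hat n=(\nu_t(\ell,m)-1)/(q-1)$ points of $\Dtp(\ell,m)$. The determinantal
code $\Cpt$ consists of the words
\[
\hat c_f=(f(M_1),\dots,f(M_{\hat n})),
\]
where $f=\sum f_{ij}X_{ij}$ runs over the linear forms over $\Fq$ in the entries
of an $\ell\times m$ matrix. The Hamming weight $\wH(\hat c_f)$ is the number of
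points of $\Dtp(\ell,m)$ off the hyperplane $f=0$. Each such point has exactly
one representative at which $f$ equals $1$, so
\begin{equation}\label{eq:weight}
\wH(\hat c_f)=|\{M\in\Dt(\ell,m): f(M)=1\}|.
\end{equation}

By the \emph{rank} of $f$ we mean the rank $r$ of its coefficient matrix
$F=(f_{ij})$. For invertible $P$ and $Q$, the substitution $M\mapsto PMQ$
permutes $\Dt(\ell,m)$ and replaces $F$ by $P^{T}FQ^{T}$. A suitable choice of
$P$ and $Q$ therefore turns $f$ into the partial trace
\[
\tau_r=X_{11}+\dots+X_{rr}
\]
without changing \eqref{eq:weight}. Hence, as observed in \cite{BGH}, every form
of rank $r$ gives a word of the same weight
$\hat w_r=\hat w_r(t;\ell,m):=\wH(\hat c_{\tau_r})$.

\section{Minimum distance of determinantal codes}\label{sec:min}

We compute $\hat w_1$, as in \cite[Prop.~3.1]{BG}, and then show that no nonzero
form has a smaller weight.

\begin{proposition}\label{prop:w1}
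We have $\hat w_1=q^{\ell+m-2}\,\nu_{t-1}(\ell-1,m-1)$.
\end{proposition}

\begin{proof}
By \eqref{eq:weight}, we must count the matrices in $\Dt(\ell,m)$ with top left
entry $1$. Clearing the first column gives
\[
\rk\begin{pmatrix}1&u\\ v&N\end{pmatrix}=1+\rk(N-vu).
\]
So the row $u$ and the column $v$ may be chosen freely, in $q^{\ell+m-2}$ ways,
and then $N-vu$ may be any $(\ell-1)\times(m-1)$ matrix of rank at most $t-1$.
\end{proof}

\begin{proposition}\label{prop:key}
We have $\hat w_1\le\hat w_r$ for $1\le r\le\ell$.
\end{proposition}

\begin{proof}
Split a matrix $M$ into its first row $x=(x_1,\dots,x_m)$ and the matrix $B$ of
its other rows. Then $\tau_1(M)=x_1$ and $\tau_r(M)=x_1+h(B)$, where $h(B)$
depends only on $B$. For fixed $B$, the set of first rows $x$ for which
$\rk M\le t$ is
\begin{equation}\label{eq:VB}
V_B=\begin{cases}
\Fq^m & \text{if } \rk B<t,\\
\text{the row space of } B & \text{if } \rk B=t,\\
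\emptyset & \text{if } \rk B>t.
\end{cases}
\end{equation}
We claim that
\begin{equation}\label{eq:fibre}
|\{x\in V_B: x_1=1\}|\ \le\ |\{x\in V_B: x_1+h(B)=1\}|.
\end{equation}
This is clear if the left side is $0$. Otherwise $V_B$ is a vector space on
which $x_1$ is a nonzero linear form. Such a form takes all values equally
often, so the two sides are equal. Summing \eqref{eq:fibre} over all $B$ and
using \eqref{eq:weight} gives $\hat w_1\le\hat w_r$.
\end{proof}

The main theorem is now immediate.

\begin{theorem}[Beelen--Ghorpade]\label{thm:main}
For every prime power $q$ and all $1\le t\le\ell\le m$, the code $\Cpt$ has
minimum distance
\[
\hat d=q^{\ell+m-2}\,\nu_{t-1}(\ell-1,m-1).
\]
Equivalently, the largest number of points of $\Dtp(\ell,m)$ on a hyperplane is
$\hat n-\hat d$.
\end{theorem}

\begin{proof}
The nonzero forms give the weights $\hat w_1,\dots,\hat w_\ell$. The least of
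these is $\hat w_1$ by Proposition~\ref{prop:key}, and it equals the stated
positive number by Proposition~\ref{prop:w1}.
\end{proof}

In particular $f\mapsto\hat c_f$ is injective. If $t=\ell$, then $\Dt(\ell,m)$
contains all matrices, and every nonzero codeword has weight $q^{\ell m-1}$. For
$t<\ell$, the description of the minimum weight codewords in
\cite[Prop.~3.6]{BG} follows by finding a single $B$ for which \eqref{eq:fibre}
is strict.

\begin{proposition}\label{prop:minwords}
Suppose $t<\ell$. Then $\hat c_f$ has weight $\hat d$ if and only if $f$ has
rank $1$. Consequently there are $\mu_1(\ell,m)$ codewords of minimum weight,
and every codeword is a sum of at most $\ell$ of them.
\end{proposition}

\begin{proof}
Let $r\ge2$. There is an $(\ell-1)\times(m-1)$ matrix $N$ of rank $t$ with
diagonal $(1,0,\dots,0)$. Indeed, in terms of the standard basis, take its first
$t$ rows to be $e_1$ if $t=1$, and $e_1+e_2,e_3,\dots,e_t,e_1$ if $t\ge2$, and
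take the other rows to be zero. Let $B=(0\mid N)$ be $N$ with a zero column
placed in front. Then $h(B)=\tau_{r-1}(N)=1$, and $x_1$ vanishes on $V_B$. The
two sides of \eqref{eq:fibre} are thus $0$ and $q^t$, and so
$\hat w_1<\hat w_r$. The last assertion holds because a matrix of rank $r$ is a
sum of $r$ matrices of rank $1$.
\end{proof}

\begin{remark}
For matrices of rank exactly $t$, the first line of \eqref{eq:VB} has a
different form: when $\rk B=t-1$, the row $x$ ranges over the \emph{complement}
of the row space of $B$. The analogue of \eqref{eq:fibre} can fail on such a
set. These complements account for the negative terms in the recurrences of
\cite{BG} and \cite{BKK}, which disappear only after summation over the rank.
\end{remark}

\section{Weight distribution of determinantal codes}\label{sec:wts}

The spaces $V_B$ also give the number of points on every hyperplane section. For
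$0\le r\le\ell\le m$ and any integer $t$, put
\[
\Delta_r(t;\ell,m)=|\{M\in\Dt(\ell,m):\tau_r(M)=0\}|
-|\{M\in\Dt(\ell,m):\tau_r(M)=1\}|,
\]
where $\tau_0=0$. Thus $\Delta_0=\nu_t$, and $\Delta_r=0$ for $t<0$. By scaling,
$\tau_r$ takes all nonzero values equally often on $\Dt(\ell,m)$. Hence, for
$1\le t\le\ell$,
\begin{equation}\label{eq:delta}
\Delta_r(t;\ell,m)=\nu_t(\ell,m)-q\,\hat w_r(t;\ell,m).
\end{equation}

\begin{lemma}\label{lem:rec}
For $1\le r\le\ell\le m$ and $t\ge0$,
\[
\Delta_r(t;\ell,m)=q^t\bigl(\Delta_{r-1}(t;\ell-1,m-1)
-\Delta_{r-1}(t-1;\ell-1,m-1)\bigr).
\]
\end{lemma}

\begin{proof}
Sort the matrices $M$ according to $B$, noting that \eqref{eq:VB} is valid for
all $t\ge0$. If $V_B$ is empty, or if $x_1$ is a nonzero form on $V_B$, then $B$
contributes $0$ to $\Delta_r$. The remaining $B$ are those of the form
$(0\mid N)$ with $\rk N=t$. Each of them has $q^t$ extensions $M$, and
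$\tau_r(M)=\tau_{r-1}(N)$ for all of these. So $q^{-t}\Delta_r(t;\ell,m)$ is the
number of $N$ of rank exactly $t$ with $\tau_{r-1}(N)=0$, minus the number with
$\tau_{r-1}(N)=1$. This is the difference in parentheses.
\end{proof}

\begin{theorem}\label{thm:weights}
Let $1\le t\le\ell\le m$ and $1\le r\le\ell$. The $\mu_r(\ell,m)$ forms of rank
$r$ give codewords of $\Cpt$ of weight
\[
\hat w_r=\frac1q\Biggl(\nu_t(\ell,m)-\sum_{i=0}^{\min\{r,t\}}(-1)^i
q^{\binom{i+1}{2}+r(t-i)}\qbin{r}{i}\,\nu_{t-i}(\ell-r,m-r)\Biggr),
\]
where $\qbin{r}{i}$ is the Gaussian binomial coefficient. Each of the
corresponding hyperplanes contains $\hat n-\hat w_r$ points of $\Dtp(\ell,m)$.
\end{theorem}

\begin{proof}
In terms of the series $G_r^{\ell,m}(T)=\sum_{s\ge0}\Delta_r(s;\ell,m)T^s$,
Lemma~\ref{lem:rec} reads
$G_r^{\ell,m}(T)=(1-qT)\,G_{r-1}^{\ell-1,m-1}(qT)$. Applying this $r$ times, we
get
\[
G_r^{\ell,m}(T)=\prod_{j=1}^{r}(1-q^jT)\cdot
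\sum_{s\ge0}\nu_s(\ell-r,m-r)\,q^{rs}T^s .
\]
By the $q$-binomial theorem \cite[Thm.~3.3]{A},
\[
\prod_{j=1}^{r}(1-q^jT)=\sum_{i=0}^r(-1)^iq^{\binom{i+1}{2}}\qbin{r}{i}T^i .
\]
Now take the coefficient of $T^t$ and use \eqref{eq:delta}.
\end{proof}

\begin{remark}
The identities of this section are known in equivalent forms; only the proof of
Lemma~\ref{lem:rec} is shorter. The differences
$\Delta_r(t;\ell,m)-\Delta_r(t-1;\ell,m)$ are the eigenvalues of the association
scheme of bilinear forms \cite{D}, and the lemma is a summed version of the
recurrence studied by Delsarte in \cite{D2}. The passage from that recurrence to
a product formula for the generating series is taken from \cite[\S4.1]{BKK}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley,
1976.

\bibitem{BKK} K. Balasubramanian, K. Kaipa and H. Khurana, On the cardinality of
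matrices with prescribed rank and partial trace over a finite field,
arXiv:2407.14273.

\bibitem{BG} P. Beelen and S.~R. Ghorpade, Hyperplane sections of determinantal
varieties over finite fields and linear codes, arXiv:1809.04690. (Statement
numbers refer to the arXiv version.)

\bibitem{BGH} P. Beelen, S.~R. Ghorpade and S.~U. Hasan, Linear codes associated
to determinantal varieties, \emph{Discrete Math.} 338 (2015), 1493--1500.

\bibitem{BJS} P. Beelen, T. Johnsen and P. Singh, Linear codes associated to
symmetric determinantal varieties; general case, arXiv:2412.05936.

\bibitem{BS} P. Beelen and P. Singh, Linear codes associated to skew-symmetric
determinantal varieties, arXiv:1810.03878.

\bibitem{D2} P. Delsarte, Properties and applications of the recurrence
$F(i+1,k+1,n+1)=q^{k+1}F(i,k+1,n)-q^kF(i,k,n)$, \emph{SIAM J. Appl. Math.} 31
(1976), 262--270.

\bibitem{D} P. Delsarte, Bilinear forms over a finite field, with applications
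to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{G} O. Gorodetsky, Statistics of entries of matrices from the general
linear group over a finite field, arXiv:2610.29305.

\bibitem{H} J.~H. Hodges, Representations by bilinear forms in a finite field,
\emph{Duke Math. J.} 22 (1955), 497--509.

\bibitem{R} A. Ravagnani, Rank-metric codes and their duality theory,
\emph{Des. Codes Cryptogr.} 80 (2016), 197--216.

\end{thebibliography}

\end{document}
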